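\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Crit}{\operatorname{Crit}}

\begin{document}

\title[Gradient flows and periodic orbits]{Gradient flows and periodic orbits
of hamiltonian flows: sharp criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction.}

Let $(M,\omega)$ be a connected symplectic manifold of dimension $n=2m$, and let
$f$ be a function on $M$ whose levels need not be compact. Cornea \cite{Co}
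proposed to detect periodic orbits of the hamiltonian flow $h^f$ through the
topology of a gradient flow of $f$. An isolated invariant set $S$ of the negative
gradient flow has a Conley index $c(S)$, and Cornea attached to it a second
invariant $d(S)\in\{0,1\}$, built from Hopf invariants. His main result on
hamiltonian flows \cite[Theorem 2, Corollary 3.10(ii)]{Co} assumes that $M$ is
simply connected, that $d(S)=1$, and that $S$ has an index pair whose exit set
lies in the regular part of a level of $f$ (property $(\ast)$). It concludes that
a $C^2$-dense set of functions near $f$ have infinitely many periodic orbits.
These orbits come from the closing lemma. Their periods are not controlled, the
dense set is not explicit, and no periodic orbit of $f$ itself is obtained.

The statement one would like is that, when the critical points are isolated, the
same hypotheses give periodic orbits of $h^f$ itself on regular levels. We
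determine how much of this is true. We replace $d(S)$ by a \emph{weight}
$w(S)\geq d(S)$. For a Morse function it is the sum of $|m-\ind P|$ over the
critical points $P\in S$. Our results are as follows.

{\em
\begin{itemize}
\item[(i)] Assume only that $w(S)\geq1$. Then every Morse function near $f$ has
infinitely many periodic orbits of bounded period. On an explicit $C^2$-open,
$C^\infty$-dense set, the weight is a lower bound for the number of families of
periodic orbits that fill an interval of energies.
\item[(ii)] Let $P$ be an isolated, arbitrarily degenerate critical point near
which $\langle p,\partial_pf\rangle>0$ for $p\neq0$, as for kinetic plus
potential energy. If $c(P)$ has $\Z/2$-homology outside degree $m$, then $h^f$
has a periodic orbit near $P$ on every level slightly above $f(P)$.
\end{itemize}
Assume now that $n\geq4$ and that $f$ is Morse and satisfies the non-compactness
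property $(NC)$ of \S\ref{sub:nc}.
\begin{itemize}
\item[(iii)] The flow $h^f$ has a periodic orbit for every symplectic form if and
only if some critical point has index different from $m$. It has one on a regular
level for every symplectic form if and only if some critical point has index $1$
or $n-1$.
\item[(iv)] There are a smooth function $g$, topologically equivalent to $f$ and
with the same critical points, and a symplectic form for which $h^g$ has no
periodic orbit at all.
\end{itemize}}

Thus (i) strengthens Cornea's theorem, and (iii) shows that for Morse functions
its hypothesis is optimal. Point (ii) gives an analytic assumption of the kind
asked for in Question A at the end of \cite{Co}. Without such an assumption the
desired statement is false. It fails on regular levels already for Morse
functions, and it fails altogether for degenerate ones. Our examples also show
that the assertions of \cite{Co} about the regular levels of the unperturbed
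function need a correction (see \S\ref{sub:appl}).

The analysis behind (i) is classical: it consists of Lyapunov's centre theorem
and a bifurcation theorem of Szulkin \cite{Sz}. We only observe that Cornea's
hypothesis implies theirs. The new results are (ii), the ``only if'' parts of
(iii), and (iv). The centre theorems for degenerate equilibria in \cite{Sz},
\cite{DR}, \cite{St} need a non-zero imaginary eigenvalue, whereas the hessian
may vanish in (ii). Closed orbits on non-compact mechanical levels are found in
\cite{BPV} and \cite{SZ} under conditions at infinity, whereas (ii) is local. For
a non-degenerate equilibrium with a resonant subspace of non-zero signature,
Bartsch \cite{Ba} proved an alternative: there are small periodic orbits on the
critical level, or on all nearby levels on one side of it. We show that the first
case can occur with no bounded orbit on any other level.

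The examples use three known ideas: Wilson's disjoint transversal discs and
mirror-symmetric plugs \cite{Wi}; the excision of closed sets by incomplete
hamiltonian flows, due to Karshon and Tang \cite{KT}; and the collapse of an
invariant set to a point, used by Buhovsky, Humili\`ere and Seyfaddini \cite{BHS}
in the $C^0$ setting. The main difficulty in (iv) is to keep the hamiltonian
$C^\infty$ after the collapse without losing control of its flow.

Section \ref{sec:rec} contains the definitions. Section \ref{sec:ex} proves (i)
and (ii). Section \ref{sec:few} proves (iii) and (iv) and ends with open
questions.

\section{Recalls and preliminary definitions.}\label{sec:rec}

Functions are smooth, except that $f$ may be $C^2$ in \S\ref{sub:w} and in
Theorem \ref{th:gen}. The field $X_f$ is defined by $\omega(X_f,\cdot)=-df$. On
$\R^{2m}$ we use $\omega_0=\sum dp_j\wedge dq_j$ and $z_j=p_j+iq_j$, so that
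$X_f=i\nabla f$. Periodic orbits are non-constant. A \emph{bounded} orbit is an
orbit, possibly constant, with compact closure. We fix a smooth non-increasing
function $\beta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[3/2,\infty)$.

\subsection{The weight.}\label{sub:w}

Let $N$ be an isolating neighbourhood \cite{Con} of $S$ for the negative gradient
flow of $f$. If $g$ is Morse on $N$, let $w_N(g)=\sum|m-\ind P|$, summed over the
critical points of $g$ in $N$. We write $w(g)$ for the sum over all critical
points.

\begin{definition}
The weight of $S$ is
$$w(S)=\sup_{\mathcal U}\ \inf\{w_N(g):g\in\mathcal U,\ g\text{ Morse on }N\},$$
where $\mathcal U$ runs over the $C^2$-neighbourhoods of $f$.
\end{definition}

\begin{lemma}\label{lem:w}
We have $w(S)\geq d(S)$, and
$w(S)\geq\sum_k|m-k|\dim\widetilde H_k(c(S);\mathbf F)$ for every field
$\mathbf F$.
\end{lemma}

\begin{proof}
The equality $d(S)=1$ means that every function near $f$ which is Morse--Smale on
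$N$ has an extended Morse complex with non-zero differential. Such a function has
critical points of two different indices in $N$, and one of these indices is not
$m$. Every Morse function is approximated by Morse--Smale ones with the same
indices, so $w(S)\geq1$. The second claim follows from continuation and the Morse
inequalities.
\end{proof}

\subsection{Property $(NC)$.}\label{sub:nc}

A \emph{leaf} of $f$ is a component of a set $f^{-1}(c)\setminus\Crit(f)$.

\begin{definition}
A function $f$ with finitely many critical points has property $(NC)$ if:
\begin{itemize}
\item[(a)] no leaf of $f$ is relatively compact;
\item[(b)] there is an open embedding $e_0:M\to M$, equal to the identity near
$\Crit(f)$ and with $f\circ e_0=f$, whose image lies in a closed set $W$ such
that $f:W\to f(M)$ is proper.
\end{itemize}
\end{definition}

Condition (a) excludes local extrema. Condition (b) says that the levels are tame
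at infinity.

\begin{example}\label{ex:nc}
Let $B$ be closed and $f_B:B\to\R$ Morse. Then
$f=f_B+|y_+|^2-|y_-|^2$ on $B\times\R^{l_+}\times\R^{l_-}$, with $l_\pm\geq1$,
has property $(NC)$. For (a), increase $|y_+|^2$ and $|y_-|^2$ at the same rate.
For (b), put $\mu=|y_+|^2|y_-|^2$ and
$Z=|y_-|^2y_+\partial_{y_+}+|y_+|^2y_-\partial_{y_-}$. Then $Zf=0$ and
$Z\mu\geq4\mu^{3/2}$. So the time-one map of $-(1-\beta(2\mu))Z$ takes values in
$\{\mu\leq1\}$, and $f$ is proper on this set.
\end{example}

\section{Existence of periodic orbits.}\label{sec:ex}

\subsection{Non-degenerate critical points.}

A non-degenerate critical point $P$ of $g$ is \emph{non-resonant} if the
imaginary eigenvalues $\pm i\mu_j$ ($\mu_j>0$) of the linearization of $X_g$ are
simple and $\mu_j/\mu_l\notin\Z$ for $j\neq l$. The hessian is then definite on
the plane belonging to $\pm i\mu_j$. Lyapunov's centre theorem gives, for each
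$j$, a \emph{Lyapunov family} of periodic orbits shrinking to $P$, with periods
tending to $2\pi/\mu_j$. It has one orbit on each level close to $g(P)$ on the
side given by the sign of the hessian on that plane. We call $g$ non-resonant on
$N$ if all its critical points in $N$ are.

\begin{theorem}\label{th:gen}
Let $w$ be an integer with $1\leq w\leq w(S)$; for instance, $w=1$ and $d(S)=1$.
There is a $C^2$-neighbourhood $\mathcal U$ of $f$ such that:
\begin{itemize}
\item[(i)] if $g\in\mathcal U$ is Morse on $N$, then $h^g$ has infinitely many
periodic orbits in $N$, with bounded periods;
\item[(ii)] if $g\in\mathcal U$ is non-resonant on $N$, then $h^g$ has at least
$w$ Lyapunov families in $N$. Among smooth functions in $\mathcal U$ this
condition is $C^2$-open and $C^\infty$-dense.
\end{itemize}
\end{theorem}

We first collect the classical local facts. The case $k>m$ follows by changing
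the sign of $g$.

\begin{lemma}\label{lem:loc}
Let $P$ be a non-degenerate critical point of $g$ of index $k<m$.
\begin{itemize}
\item[(a)] A sequence of periodic orbits with bounded periods converges to $P$.
\item[(b)] If $P$ is non-resonant, at least $m-k$ Lyapunov families lie above
$g(P)$.
\item[(c)] If $k=1$, every level slightly above $g(P)$ has a periodic orbit.
\end{itemize}
\end{lemma}

\begin{proof}
Work in a Darboux chart, with hessian $A$ and standard complex structure $J$.

(a) This is due to Szulkin \cite{Sz}; we recall the argument. Cut off the terms
of $g$ of order at least three and consider the action functional of period $T$
on $H^{1/2}$. On the $j$-th Fourier mode its hessian at $P$ is a non-zero
multiple of the hermitian form $B(2\pi j/T)$, where $B(\tau)=A+i\tau J$. This
form degenerates for finitely many $\tau$. Its signature is non-zero at $\tau=0$
and zero for large $\tau$. Let $\tau_0$ be the largest value across which the
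signature changes. Across $T_0=2\pi/\tau_0$ only the mode $j=1$ contributes to
the spectral flow, which is therefore non-zero. Non-zero spectral flow along a
branch of critical points implies bifurcation \cite{FPR}. The bifurcating
solutions are non-constant because $P$ is an isolated critical point.

(b) Split $\R^n=E_h\oplus E_c$ according to the non-imaginary and the imaginary
eigenvalues of $JA$. The splitting is orthogonal for $\omega_0$ and for $A$. The
form $A$ vanishes on the stable subspace, so its signature on $E_h$ is zero.
Hence $m-k$ is the number of positive planes in $E_c$ minus the number of
negative ones.

(c) As $\det(JA|_{E_c})>0$, the index of $A$ on $E_c$ is even. So $\dim E_h=2$
and $A$ is positive definite on $E_c\neq0$. Let $E\subset E_c$ belong to the
highest frequency. The linear solutions in $E$ have a common period which no
other solution has, and $A|_E>0$. Under these conditions the Weinstein--Moser
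theorem \cite{Mo} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gen}]
Choose $\mathcal U$ open, so that no $g\in\mathcal U$ has a critical point on
$\partial N$ and $w_N(g)\geq w$ whenever $g$ is Morse on $N$. Apply the lemma.
Simple imaginary eigenvalues stay imaginary under perturbation, and locally only
finitely many resonances have to be excluded; this gives openness. For density,
make $g$ Morse on $N$ and add small cut-off quadratic forms at its critical
points. The resonant hessians lie in a countable union of proper algebraic sets.
\end{proof}

\begin{remark}
a. If $\ind P>\ind Q$ and $f(P)>f(Q)$, then $\ind Q<m$ or $\ind P>m$. So every
non-resonant $g$ near $f$ has periodic orbits on an interval of levels between
$f(Q)$ and $f(P)$. This is the conclusion of \cite[Theorem 2]{Co}, with no
condition on the Hopf invariant.

b. With Lemma \ref{lem:w}, the theorem also improves \cite[Corollary 3.2]{Co}.
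Possibly homoclinic orbits are replaced by families of periodic ones, and the
$k$-th Betti number is counted $|m-k|$ times.
\end{remark}

\subsection{Degenerate critical points of classical type.}

A critical point $P$ is \emph{of classical type} if, in some Darboux chart
$(q,p)$ centred at $P$, we have $\langle p,\partial_pf\rangle>0$ whenever
$p\neq0$. Conditions of this kind go back to Rabinowitz \cite{Ra} in the compact
case.

\begin{theorem}\label{th:class}
Let $P$ be an isolated critical point of classical type with
$\widetilde H_k(c(P);\Z/2)\neq0$ for some $k\neq m$. Then for every small $c>0$
the level $f^{-1}(f(P)+c)$ contains a periodic orbit, and these orbits converge
to $P$ as $c\to0$.
\end{theorem}

\begin{remark}
Suppose that $S$ contains finitely many critical points, all of classical type,
and that $c(S)$ has $\Z/2$-homology outside degree $m$. By the Morse
inequalities the theorem applies to one of them. An example with zero hessian is
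$|p|^4+\operatorname{Re}(q_1+iq_2)^3$ on $\R^4$.
\end{remark}

We use the symplectic homology $SH^{[0,a)}_*(K)$, with $\Z/2$ coefficients, of
compact sets $K\subset T^*\R^m$. There are functorial maps
$SH^{[0,a)}(K)\to SH^{[0,a')}(K')$ for $a\leq a'$ and $K'\subset K$. We need two
facts from Irie \cite[\S2.3 and \S3]{Ir}.

\begin{itemize}
\item[(S1)] Let $K$ be a connected smooth domain such that a Liouville field on
$T^*\R^m$ points outwards along $\partial K$. Then
$SH^{[0,a)}(K)\to SH^{[0,a')}(K)$ is an isomorphism if $a'$ is less than the
action $\int p\,dq$ of every closed characteristic of $\partial K$.
\item[(S2)] Let $K=\Omega\times\{|p|\leq R\}$. Let $\Lambda^a_K$ be the set of
$W^{1,2}$ loops in $\R^m$ that either leave $\Omega$ or have length less than
$a/R$. Then $SH_*^{[0,a)}(K)\cong H_*(\Lambda^a_K,\Lambda^0_K)$, naturally in $a$
and $K$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th:class}]
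Assume $f(P)=0$. Put $V(q)=f(q,0)$ and $\sigma=\langle p,\partial_pf\rangle$. As
$\partial_pf(q,0)=0$, the origin is an isolated critical point of $V$. The linear
homotopy from $f$ to $V+|p|^2$ creates no critical point near $P$, so $c(P)$ is
the Conley index of $0$ for $V$. By Poincar\'e duality the index of $0$ for $-V$
has homology in degree $j=m-k\geq1$.

We first choose a good extension of the germ of $V$. Extend it to $\R^m$ so that
it tends to $+\infty$ and, for some $\eta>0$, has no other critical point in
$V^{-1}[-\eta,\eta]$. Then $H_j(\{V\geq-\eta\},\{V>0\})\neq0$. By the deformation
lemma and excision \cite[Ch.~I]{Ch}, a non-zero class is represented by a chain
$\alpha_r$ in the ball $B_r$, for every small $r$. Fix $\rho$ with
$B_\rho\subset\{V\geq-\eta\}$. Then $\partial\alpha_r$ is non-zero in
$\widetilde H_{j-1}(B_\rho\cap\{V>0\})$. Lower $V$ near $\partial B_\rho$ until
it is negative on this sphere, keeping the rest of the zero level regular by
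Sard's theorem. The set $B_\rho\cap\{V>0\}$ gets smaller and becomes a union of
components of $\{V>0\}$. Hence, for all small $r$,
\begin{equation}\label{eq:alpha}
[\alpha_r]\neq0\quad\text{in }H_j(\R^m,\{V>0\}).
\end{equation}
The set $\{V\leq0\}$ has finitely many components. Raise $V$ so as to remove
those not containing $0$. By excision, \eqref{eq:alpha} persists for small $r$.

Extend $\sigma$ so that it vanishes for $p=0$, is positive for $p\neq0$, and is
$|p|^2$ at infinity. Then $\tilde f=V(q)+\int_0^1\sigma(q,tp)\,dt/t$ is proper,
equals $f$ near $P$, and satisfies $\langle p,\partial_p\tilde f\rangle=\sigma$.
For small $c>0$ the domain $K_c=\{\tilde f\leq c\}$ is as in (S1). Indeed, the
derivative of $\tilde f$ along $X_{\langle p,\nabla V\rangle}$ is $|\nabla V|^2$
at $p=0$, so $p\partial_p+\epsilon X_{\langle p,\nabla V\rangle}$ points outwards
for small $\epsilon>0$. Moreover
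$$K^-=\{V\leq c/2\}\times\{|p|\leq R_c\}\ \subset\ K_c\ \subset\
K^+=\{V\leq c\}\times\{|p|\leq R\},$$
where $R_c>0$ and $R$ is independent of $c$.

Fix $r$, and let $c$ be so small that $V>c$ on $\partial\alpha_r$. As a chain of
constant loops, $\alpha_r$ defines a class in $SH_j^{[0,a)}(K^+)$ for each $a>0$.
Let $x_a$ be its image in $SH_j^{[0,a)}(K_c)$.

We claim that $x_{5rR}=0$. Choose $q_0\in B_r$ with $V(q_0)>c$. Deform the
constant loop at $q\in B_r$ through the loops that run from $q$ to
$q+\lambda(q_0-q)$ and back, $0\leq\lambda\leq1$. These have length at most $4r$.
They lie in $\Lambda^0_{K^+}$ if $V(q)>c$ or $\lambda=1$. This proves the claim.

On the other hand $x_a\neq0$ for small $a$. By excision,
$H_j(\Lambda^a_{K^-},\Lambda^0_{K^-})$ is computed using only loops of length
less than $a/R_c$. For small $a$, such a loop lies in $\{V>0\}$ if it leaves
$\{V\leq c/2\}$. Evaluation at the base point therefore sends the image of $x_a$
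to the class \eqref{eq:alpha}.

By (S1), $\partial K_c$ has a closed characteristic of action at most $5rR$.
Since $r$ is arbitrary, there are periodic orbits $\gamma_c\subset\partial K_c$
with $\int_{\gamma_c}\sigma\,dt\to0$ as $c\to0$. Suppose that they accumulate at
a point $x\neq P$. This is a regular point of $\tilde f$, so $\sigma$ vanishes on
an arc of the orbit of $x$. On this arc $p=0$, and hence
$\dot q=\partial_p\tilde f=0$. This contradicts the regularity of $x$. Thus
$\gamma_c\to P$, and $\gamma_c$ is an orbit of $h^f$ for small $c$.
\end{proof}

\section{Hamiltonian flows with few bounded orbits.}\label{sec:few}

In this section $n\geq4$. The conditions $d(S)=1$ and $(\ast)$ do not involve
$\omega$, so we test them by varying the symplectic form.

\begin{theorem}\label{th:morse}
Let $f$ be a Morse function with property $(NC)$.
\begin{itemize}
\item[(i)] For some symplectic form on $M$, the function $f$ is non-resonant, has
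exactly $w(f)$ Lyapunov families, and has at most $w(f)$ periodic orbits on each
level. If $w(f)=0$, no function in a strong $C^2$-neighbourhood of $f$ has a
non-constant bounded orbit for this form.
\item[(ii)] Assume that no critical point has index $1$ or $n-1$. Then, for some
symplectic form, no regular level $V$ contains a bounded orbit. Moreover
$\psi(V)$ has no closed characteristic if the diffeomorphism $\psi$ is close
enough to the identity in the strong $C^1$ topology.
\end{itemize}
\end{theorem}

Together with Lemma \ref{lem:loc}(a) and (c), this proves point (iii) of the
introduction. It also shows that the count in Theorem \ref{th:gen} is sharp.

\begin{theorem}\label{th:deg}
Let $f$ be a Morse function with property $(NC)$. There is a homeomorphism $\phi$
of $M$, supported in arbitrarily small balls around the critical points, which
fixes these points, is a diffeomorphism of their complement, and has the
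following property. The function $g=f\circ\phi$ is $C^\infty$ and, for some
symplectic form, $h^g$ has no periodic orbit and no bounded orbit on a regular
level.
\end{theorem}

\begin{remark}
Local extrema have to be excluded in Theorem \ref{th:deg}. Near an isolated
extremum, almost every level carries a periodic orbit \cite{HZ}.
\end{remark}

In \S\ref{sub:cut} we reduce both theorems to local models. These are built in
\S\ref{sub:mod1} and \S\ref{sub:mod2}, and the proofs end in \S\ref{sub:end}.

\subsection{Cutting the orbits away from the critical points.}\label{sub:cut}

Fix a metric. Given a positive continuous function $\eta$ on $M$, an
\emph{$\eta$-orbit} is a $C^1$ curve $x:\R\to M$ with
$|\dot x-X_f(x)|<\eta(x)$.

\begin{proposition}\label{prop:cut}
Let $f$ have property $(NC)$ and let $U$ be an open neighbourhood of $\Crit(f)$.
There are a function $\eta$ and an open embedding $e:M\to M$, equal to the
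identity near $\Crit(f)$ and with $f\circ e=f$, such that every $\eta$-orbit
contained in $e(M)$ lies in $U$.
\end{proposition}

\begin{proof}
Choose closed sets $W=W_1\subset W_2\subset W_3\subset W_4$, each in the interior
of the next, on which $f$ is proper over $f(M)$. Each regular point of $W_1$ is
joined to a point outside $W_1$ by an embedded arc lying in its leaf and in
$\Int W_2$. Thickening the arc gives a \emph{corridor} containing the point. This
is an open set $\R^{n-1}\times I\subset\Int W_2$, on which $f$ is the projection
to $I$, such that $\{0\}\times I$ misses $W_1$.

Cover $W_3\setminus U$ by a locally finite family of compact flow boxes. In each
box $X_f=\partial_t$ is the first coordinate field and $f$ is the last
coordinate. Choose slight enlargements of the boxes, still locally finite and
contained in $W_4$. We take them so small that an enlarged box meeting $W_1$ lies
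in a corridor, and one meeting $W_2$ lies in $W_3$. Only finitely many of them
lie over any compact subset of $f(M)$.

A \emph{wall} is a set $\{t\}\times Q\times I'$ in the interior of an enlarged
box, with $Q$ a closed $(n-2)$-cube and $I'$ a closed interval. Its \emph{core}
is the arc obtained by replacing $Q$ with its centre. Box after box, we choose
finitely many walls, disjoint from each other and from the earlier ones, so that
each orbit segment of the box meets the interior of one of them. This is possible
because the earlier walls meet each segment in a finite set: put a small wall
across each segment, extract a finite subcover, and make the values of $t$
distinct. For small $\eta$, every $\eta$-orbit through a point of
$W_3\setminus U$ hits a wall. So it suffices to find $e$ whose image lies in
$W_3$ and misses the walls.

Consider in turn the cores that meet $W_1$. Such a core is a section of $f$ in a
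corridor, and it is homotopic through sections to one outside $W_1$. The track of
the homotopy has dimension $2$, the other cores have dimension $1$, and $n\geq4$.
A generic homotopy therefore avoids the other cores in their current positions.
Extend it to an $f$-preserving isotopy supported near its track. The composition
$\psi_2$ of all these moves is locally finite, is supported in $W_2$, and sends
every core outside $W_1$.

Let $\psi_1$ be an $f$-preserving diffeomorphism, supported in disjoint
neighbourhoods of the walls inside the enlarged boxes, that contracts each wall
towards its core and into the open set $M\setminus\psi_2^{-1}(W_1)$. Put
$e=\psi_1^{-1}\psi_2^{-1}e_0$. Its image misses the walls and lies in
$\psi_1^{-1}(W_2)\subset W_3$.
\end{proof}

\subsection{A non-degenerate model.}\label{sub:mod1}

\begin{proposition}\label{prop:mod1}
Let $2\leq k\leq n-2$. There is a smooth function $H$ on $(\R^n,\omega_0)$ whose
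only critical point is $0$, non-degenerate of index $k$, and all of whose bounded
orbits lie in the critical level $H^{-1}(0)$.
\end{proposition}

\begin{proof}
For $k=m$ take $\frac12(|p|^2-|q|^2)$. By adding such a form in new variables and
changing sign, it remains to treat index $2$ on $\C^a\times\C$, $a\geq2$. Let
$Q(z,v)=\frac12(|z|^2-|v|^2)$. Its flow is the circle action
$(e^{it}z,e^{-it}v)$. We first construct functions $g_\pm$ without bounded orbits
on the reduced spaces $R_\pm=\{Q=\pm\frac12\}/S^1$.

The invariant function
$g_0=\operatorname{Re}(z_1v)+\frac12\sum_{j\geq2}j|z_j|^2$ is hyperbolic in
$(z_1,v)$, so its bounded orbits lie in $\{z_1=v=0\}$. We can thus take
$g_-=g_0$. Put $\ell=(z_2+\dots+z_a)/\sqrt{a-1}$. Along a bounded orbit in $R_+$
the mean of $|\ell|^2$ is $1/(a-1)$. Every such orbit therefore meets the compact
set $A=\{v=0,\ |\ell|^2\geq1/a\}\subset R_+$.

We remove $A$ by the method of \cite{KT}. Write $\ell v=G+i\tau$ and complete
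$\ell$ to unitary coordinates on $\C^a$. The flow of $G$ preserves
$|\ell|^2-|v|^2$ and the other coordinates, and $X_G\tau=|\ell|^2+|v|^2$. Let
$\kappa(\tau)\geq0$ be smooth, equal to $0$ for $\tau\leq-1$ and to
$2a(1+\tau^2)$ for $\tau\geq0$. On $R_+$ consider
$$\Phi=G\,\kappa(\tau)\,\beta\big(G^2\kappa(\tau)^2|z|^2\big).$$
As $|\Phi|\leq2/|z|$, the non-zero levels of $\Phi$ are compact. On the zero
level, either $d\Phi=0$, or $G=0$ and $X_\Phi=\kappa(\tau)X_G$. In the second
case $|\ell v|=|\tau|$ stays bounded in negative time, and so does the orbit.
Hence the time $-1$ map $\iota$ of $\Phi$ is a symplectic embedding of $R_+$ into
itself. An orbit starting in $A$ has $\dot\tau\geq2(1+\tau^2)$ and escapes before
time $1$. So $\iota(R_+)$ misses $A$, and $g_+=g_0\circ\iota$ has no bounded
orbit.

Let $g$ be the function on $\{Q\neq0\}$ that induces $g_\pm$ and is invariant
under the circle action and dilations. Let $(\rho_j)$ be a locally finite
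partition of unity on $\R\setminus0$ with compact supports. Choose
$\epsilon_j>0$ so that $\epsilon_j\rho_j(Q)g$ has $C^j$-norm at most $2^{-j}$ on
the ball of radius $j$. With $\chi=\sum\epsilon_j\rho_j$, put
$$H=Q+\chi(Q)\,g.$$
This function is smooth, and $H-Q$ vanishes to infinite order on $\{Q=0\}$. The
flow of $H$ preserves $Q$. On $\{Q=c\}$, $c\neq0$, it projects to the flow of
$g_\pm$ up to a dilation and a constant change of time. So there is no bounded
orbit, and in particular no critical point, outside
$\{Q=0\}\subset H^{-1}(0)$.
\end{proof}

\subsection{A degenerate model.}\label{sub:mod2}

Let $1\leq k<m$ and $a=m-k$. For $x=(z,q,p)\in\C^a\times\R^k\times\R^k=\R^n$ put
$$F=\tfrac12(|z|^2+|p|^2-|q|^2),\qquad L=\langle p,q\rangle,\qquad
E=\{p=q=0\}.$$

\begin{proposition}\label{prop:mod2}
There is a compactly supported homeomorphism $\phi$ of $\R^n$, restricting to a
diffeomorphism of $\R^n\setminus0$, such that $H=F\circ\phi$ is $C^\infty$ and
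has the following property. For some neighbourhood $U$ of $0$, no orbit of $h^H$
has compact closure in $U\setminus0$.
\end{proposition}

Since $X_FL=|p|^2+|q|^2$, the bounded orbits of $F$ lie in $E$, where they are
circles. We choose a compact set $K\subset F^{-1}(0)$, made of notched petals,
that can be collapsed symplectically to $0$. A modification of $F$ that is
singular only along $K$ becomes smooth after the collapse, provided it is flat
enough there. We use this freedom to send each circle across the far end of a
notch, and so out of a fixed neighbourhood of $K$.

\subsubsection{The set $K$ and its collapse.}

Fix a small $r>0$ and let
$$B=\{|\arg z_1|<2r,\ |(z_2,\dots,z_a)|<2r|z|\}.$$
A point of $B$ is $h^F_t(x_0)$, where $t=\arg z_1$ and $z_1(x_0)>0$. Let $y=F$,
let $(s,u)=(q_1,p_1)(x_0)$, and let $\zeta\in\R^{n-4}$ be the coordinates of
$x_0$ other than $z_1,q_1,p_1$. Then
$\omega_0=dy\wedge dt+du\wedge ds+\omega_\zeta$, with $\omega_\zeta$ standard.
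The range of these coordinates contains all points with
\begin{equation}\label{eq:range}
|t|<2r,\qquad |\zeta|^2<4r^2(2y+s^2-u^2-|\zeta|^2).
\end{equation}
We write $\xi=(s,u,\zeta)$ and $\nu=(u^2+|\zeta|^2)^2$.

There are finitely many disjoint images of $B$ under $U(a)$ such that each circle
in $E\cap F^{-1}(h)$, $h>0$, crosses one of them with
\begin{equation}\label{eq:entry}
s=u=0,\qquad|\zeta|^2\leq2r^2h.
\end{equation}
To see this, take a maximal $r$-separated set in $\C P^{a-1}$ for the chordal
distance, and lift its points to the unit sphere one at a time. Each point has a
bounded number of neighbours within distance $4r$, and each neighbour excludes an
arc of phases of length $O(r)$. So a lift is available when $r$ is small. All
constructions below are made in all these copies of $B$ at once.

Choose a smooth, compactly supported $\kappa:(-2r,2r)\to[0,4]$ with
$\kappa(0)=1$, $\kappa\geq1$ on $[-r,r]$, and $\kappa=4$ for
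$r/3\leq|t|\leq r$. Put
$$K=\{0\}\cup\{y=\nu=0,\ 0<s\leq\kappa(t)\}.$$
Let $\lambda=\kappa(t)\beta(s-4)\beta\big((y^2+\nu)/(rs)^4\big)$ for $s>0$, and
$\lambda=0$ elsewhere. By \eqref{eq:range}, $\lambda$ is smooth on
$\R^n\setminus0$, with bounded support. The field $-\lambda\partial_s$ is
complete in negative time. The points it carries to $0$ in time at most $1$ are
exactly those of $K$. Its time-one map is thus a diffeomorphism
$\Psi':\R^n\setminus K\to\R^n\setminus0$ with $F\circ\Psi'=F$.

The hamiltonian $-u\lambda$ tends to $0$ at the origin, so its non-zero levels
are compact in $\R^n\setminus0$. On its zero level, either its field vanishes, or
$u=0$ and the field is $-\lambda\partial_s$. Its time-one map is therefore a
symplectomorphism
$$\Psi:\R^n\setminus K\to\R^n\setminus0.$$
Both $\Psi$ and $\Psi'$ are the identity near infinity.

\subsubsection{Flattening along $K$.}

For $h>0$ let
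$$\Omega_h=\{\xi:\ |u|\leq h,\ |\zeta|^2\leq3r^2h,\ -2\sqrt h\leq s\leq3\}.$$
Let $\theta(t,s)=e^{-1/(s-\kappa(t))}$ if $s>\kappa(t)$, and $\theta=0$
otherwise. Let $T$ be the set of points with $|t|\leq r$ and $0\leq y\leq y_0$
such that
$$\text{either}\quad y>0,\ \xi\in\Omega_y,\qquad\text{or}\quad
\tfrac12\leq s\leq4,\ \nu\leq2\min(y_0,y+\theta).$$
Take $y_0<1/2$ small. Then $T\subset B$ by \eqref{eq:range}, and $T\cup K$ is
compact. Also $T\cap\{s\geq1/2\}$ is compact and misses the cone
$E'=\{|p|^2+|q|^2\leq|z|^2/2\}$.

Let $\rho\geq0$ have compact support in $B\setminus E'$ and equal $1$ near
$T\cap\{s\geq1/2\}$. Let $\delta_1\geq0$ be a smooth function on $\R^n$, with
bounded second derivatives, whose zero set is $T\cup K\cup E'$. For a small
constant $0<c\leq1/2$, the function $\delta=c(\rho\theta+\delta_1)$ has these
properties:
\begin{itemize}
\item[(D1)] $\delta+|F|$ vanishes exactly on $K$;
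\item[(D2)] $\delta=0$ on $E'$, and $|d\delta|\leq|x|/4$ everywhere;
\item[(D3)] on $T$, $\delta$ agrees to first order with $c\theta(t,s)$.
\end{itemize}

Let $\epsilon$ be a smooth convex function on $[0,\infty)$ with
$0<\epsilon(h)\leq h/2$ on $(0,1]$. It will be chosen in \S\ref{subsub:smooth},
and constants may depend on it. Put $\chi=e^{-1/\epsilon}$ on $(0,\infty)$ and
$\chi=0$ elsewhere. Then $\chi$ is smooth, and it is convex on $(-\infty,1]$. For
$h'\leq h$ and $0<h\leq1$ we have
\begin{equation}\label{eq:chi}
\chi'(h)\geq\chi(h),\qquad
|\chi^{(j)}(h')|\leq C_j\,\epsilon(h)^{-2j}\chi(h).
\end{equation}
The first inequality follows from $\epsilon'(h)\geq\epsilon(h)/h$. The second
holds because $\epsilon^{-2j}e^{-1/\epsilon}$ increases with $\epsilon$ near $0$.
Define
$$H_0=\chi(\delta+F)-\chi(\delta-F).$$
This function has the sign of $F$ and equals $\chi(F)$ on $E'$. Off $K$, $dH_0$
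is a positive multiple of $dF+\tau\,d\delta$ with $|\tau|\leq1$. Outside $E'$ we
have $X_FL\geq|x|^2/3$. So (D2) gives
\begin{equation}\label{eq:lyap}
X_{H_0}L>0\quad\text{on }\R^n\setminus(K\cup E).
\end{equation}

For $0\leq d\leq1/2$ and $0<h\leq y_0$ define $Y=Y(d,h)$ by
$$\chi(d+Y)-\chi(d-Y)=\chi(h).$$

\begin{lemma}\label{lem:Y}
We have $Y(0,h)=h$, $0<Y\leq h\leq d+Y$ and $0<\partial_hY\leq1$. Each derivative
of $Y$ is $O(\epsilon(h)^{-C})$ for some $C$. Moreover
$\partial_s\big[Y(c\theta(t,s),h)\big]=O(\sqrt h)$.
\end{lemma}

\begin{proof}
The bounds on $Y$ follow from the monotonicity and convexity of $\chi$. Put
$D=\chi'(d+Y)+\chi'(d-Y)$. Then $\partial_hY=\chi'(h)/D\in(0,1]$. The derivatives
of $Y$ are polynomials in the quotients $\chi^{(j)}(h')/D$ with
$h'\in\{h,d\pm Y\}$. By \eqref{eq:chi}, applied at $d+Y\geq h$, these quotients
are $O(\epsilon(h)^{-2j})$.

Next, $|\partial_dY|=(\chi'(d+Y)-\chi'(d-Y))/D\leq1$. As
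$|\partial_s\theta|\leq C\sqrt\theta$, the last claim holds where
$c\theta\leq2h$. If $d\geq2h$, then $Y\chi(d)\leq Y\chi'(d)\leq\chi(h)$. Since
$\epsilon(2h)\geq2\epsilon(h)$, this gives $Y\leq e^{-1/(2\epsilon(h))}$. Hence
$|\partial_dY|\leq CY\epsilon(h)^{-4}=O(h)$.
\end{proof}

Consider the graph $y=Y(c\theta(t,s),h)$ over the set where $|t|\leq r$ and $\xi$
lies in $\Omega_h\cup\{\frac12\leq s\leq4,\ \nu\leq2h\}$. By the lemma it lies in
$T$. By (D3) it is part of the level $\{H_0=\chi(h)\}$, with the same tangent
spaces. On any graph $y=y(t,\xi)$ the characteristics satisfy
\begin{equation}\label{eq:char}
d\xi/dt=-X_{y(t,\cdot)};\quad\text{in particular}\quad
ds/dt=-\partial_uy,\quad du/dt=\partial_sy.
\end{equation}

\subsubsection{Diverting the circles.}

Choose bump functions $b_1,b_2,b_3\geq0$ of $t$, of integral $1$, supported
respectively in $(-r,-r/3)$, $(r/3,2r/3)$ and $(2r/3,r)$. Put
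\begin{align*}
\Gamma_h(\xi)&=\beta(s-2)\,\beta(\nu/h)
  \int_{-r}^r\big(h-Y(c\theta(t,s),h)\big)\,dt,\\
G_h(\xi)&=2u\;\beta\Big(\frac{u^2}{\eta^2h^2}\Big)\,
  \beta\Big(\frac{|\zeta|^2}{2r^2h}\Big)\,
  \beta\Big(\frac{-s}{\sqrt h}\Big)\,\beta(s-1),
\end{align*}
where $\eta>0$ is a small constant. The term $\Gamma_h$ will cancel the effect of
the flattening, and $G_h$ will move the circles.

The function $\Gamma_h$ vanishes for $s\leq1$. By Lemma \ref{lem:Y},
$0\leq\Gamma_h\leq h$, $\partial_h\Gamma_h\geq0$ and
$d_\xi\Gamma_h=O(\sqrt h)$. The function $G_h$ is supported in $\Omega_h$. It
satisfies $|G_h|\leq C\eta h$ and $|\partial_hG_h|\leq C\eta$, with $C$
independent of $\eta$. Its time-one map $\sigma_h$ preserves $\Omega_h$ and sends
the points \eqref{eq:entry} to points with $s=2$, $u=0$.

For $y>0$ consider the following maps, which fix $t$ and $\xi$:
$$\Xi_1:y\mapsto y+\rho_1(y)\,b_2(t)\,\Gamma_y(\xi),\qquad
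\Xi_2:y\mapsto y+\rho_1(y)\,(b_3-b_1)(t)\,G_y(\xi).$$
Here $0\leq\rho_1\leq1$ equals $1$ near $0$, vanishes for $y\geq y_0/2$, and has
$|y\rho_1'|$ small. We fix $\eta$ and $\rho_1$, independently of $\epsilon$, so
that both maps have $y$-derivative at least $1/2$. Their supports are disjoint
and lie in the part of $T$ where $\theta=0$, so $H_0=\chi(y)$ there. The supports
accumulate on $\{y=0\}$ only at points of $K$, because $\kappa=4$ where
$b_i\neq0$. Extended by the identity, $\Xi_1$ and $\Xi_2$ are therefore
diffeomorphisms of $\R^n\setminus K$. Put
$$H_1=H_0\circ\Xi_1^{-1},\qquad H_2=H_1\circ\Xi_2^{-1}.$$

\begin{lemma}\label{lem:dyn}
For some neighbourhood $U'$ of $K$, no orbit of $H_2$ has compact closure in
$U'\setminus K$.
\end{lemma}

\begin{proof}
On the non-positive levels the flows of $H_2$ and $H_0$ agree, and
\eqref{eq:lyap} excludes such orbits. Since $H_2$ tends to $0$ at $K$, it remains
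to consider the levels $\chi(h)$ with $h>0$ small. For $H_1$ and $H_2$
respectively, the graph above is replaced by
$$y_1=Y(c\theta,h)+b_2\Gamma_h,\qquad y_2=y_1+(b_3-b_1)G_h.$$
We have $d(b_2\Gamma_h)=O(\sqrt h)$, and $X_FL$ is bounded away from $0$ on the
support of $\Xi_1$. So \eqref{eq:lyap} also holds for $H_1$ on these levels.

Follow a characteristic of $H_1$ from $t=-r$, $\xi\in\Omega_h$, using
\eqref{eq:char}. If $s\leq1$, then $\xi$ does not move. If $1<s\leq3$, then $y_1$
depends only on $(t,s)$ as long as $\nu<h$. So $s$ and $\zeta$ are constant and
$u$ changes by $O(\sqrt h)$. Thus $\nu=O(h^2)$, and the condition $\nu<h$
persists. Since $\int_{-r}^ry_1\,dt=2rh$ does not depend on $s\leq3$, the total
change of $u$ is zero. In both cases $\xi$ has its initial value for
$t\leq-r/3$ and for $t\geq2r/3$.

These segments of characteristics fill a compact tube, and the levels of $H_1$
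and $H_2$ differ only along it. A characteristic of $H_2$ entering at $\xi$ is
moved to $\sigma_h(\xi)$, then follows a characteristic of $H_1$, and is finally
moved by $\sigma_h^{-1}$. So it also leaves at $\xi$.

Let $\gamma$ be an orbit of $H_2$ on this level with compact closure. Replace
each of its passages through a tube by the passage for $H_1$ with the same ends.
This gives an orbit of $H_1$ with compact closure. Along the new orbit $L$ is
non-decreasing, and both limit sets lie in $E$, where $L=0$. So the new orbit is
a circle in $E$, and $\gamma$ enters some tube at a point \eqref{eq:entry}. At
$t=0$ it then has $s=2$ and $y,u,\zeta=O(\sqrt h)$. The point $t=y=\nu=0$, $s=2$
is not in $K$, because $\kappa(0)=1$. Hence $\gamma$ leaves a fixed neighbourhood
of $K$.
\end{proof}

\subsubsection{Smoothness and topological type.}\label{subsub:smooth}

Put $\Lambda=\Psi\circ\Xi_2$ and
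$$H'=H_2\circ\Psi^{-1}=H_1\circ\Lambda^{-1},\qquad H'(0)=0.$$
Neither $\Lambda$ nor $\varrho=\delta+|F|$ depends on $\epsilon$. By the chain
rule and (D1) there are non-increasing functions $A_j\geq1$ on $(0,\infty)$,
independent of $\epsilon$, such that for $x\notin K$ in a compact neighbourhood
of $K$
$$|D^jH'(\Lambda x)|\leq A_j(\varrho(x))\max_{i\leq j}|D^iH_1(x)|.$$
We now choose $\epsilon$ so that, for each $j$, $\epsilon(h)A_j(h)\leq1$ for
small $h$. It suffices to integrate twice a small enough positive function that
is flat at $0$.

Off the support of $\Xi_1$ we have $H_1=H_0$, and \eqref{eq:chi} gives
$$D^jH'(\Lambda x)=O\big(\epsilon(\varrho)^{-C}e^{-1/\epsilon(\varrho)}\big).$$
The support of $\Xi_1$ is relatively compact in $B$. On it, near $K$, we have
$H_1=\chi(h)$, where $h$ is defined by $y=h+b_2\Gamma_h$. Since
$\partial_h\Gamma_h\geq0$, Lemma \ref{lem:Y} shows that each derivative of $h$ is
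$O(\epsilon(h)^{-C})$. Also $h\leq y\leq\varrho$, so $A_j(\varrho)\leq A_j(h)$.
The same estimate thus holds there with $h$ in place of $\varrho$. Hence all
derivatives of $H'$ tend to $0$ at the origin, and $H'$ is $C^\infty$.

It remains to compare $H'$ with $F$. For $0\leq\mu\leq1$ the function
$F_\mu=(1-\mu)F+\mu H_0$ has the sign of $F$ and, by (D2), no critical point off
$K$. On $\R^n\setminus K$ consider the Moser field
$-(H_0-F)\nabla F_\mu/|\nabla F_\mu|^2$, cut off outside a large ball. It
vanishes on the zero level. Along any other trajectory $F_\mu$ is non-zero, and
it is constant while the trajectory is near $K$. So no trajectory reaches $K$.
We obtain a diffeomorphism $\phi_1$ of $\R^n\setminus K$, equal to the identity
near infinity, with $H_0\circ\phi_1=F$ near $K$. Then
$$\phi=\Psi'\circ\phi_1^{-1}\circ\Xi_1^{-1}\circ\Lambda^{-1}$$
is a diffeomorphism of $\R^n\setminus0$ equal to the identity near infinity. It
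therefore extends to a homeomorphism of $\R^n$. We have $F\circ\phi=H'$ near $0$.
As $\Psi$ is symplectic, Lemma \ref{lem:dyn} completes the proof of Proposition
\ref{prop:mod2}. \qed

\subsection{Proofs of Theorems \ref{th:morse} and \ref{th:deg}.}\label{sub:end}

For each critical point $P$ of $f$, let $H_P$ be a Morse germ at $0\in\R^n$ of
the same index, with $H_P(0)=0$. By the Morse lemma, $f=f(P)+H_P$ in some chart,
which we may take to be positively oriented. The germ comparing this chart with a
Darboux chart extends to a diffeomorphism of $M$ supported near $P$. After
pulling back $\omega$, we may assume that $\omega=\omega_0$ in these charts. Let
$U$ be a union of small balls, relatively compact in the charts, and let $e$ be
given by Proposition \ref{prop:cut}. We use the form $e^*\omega$. The map $e$
sends every bounded orbit for this form to an orbit of a local model contained in
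$U$.

\begin{proof}[Proof of Theorem \ref{th:morse}]
(i) Take $H_P=\pm\frac12\sum\mu_j|z_j|^2+\frac12(|p|^2-|q|^2)$, with
$|m-\ind P|$ rationally independent frequencies $\mu_j>0$. The periodic orbits of
$H_P$ are the circles in the $z_j$-axes, and the first claim follows.

Let $w(f)=0$ and let $g$ be strongly close to $f$. Then $e$ sends a bounded orbit
of $g$ to an $\eta$-orbit, with $\eta$ as small as we wish. This curve lies in
$U$. By Ascoli's theorem it lies in an arbitrarily small neighbourhood of a
critical point, where $e$ is the identity. There the function
$\langle p,q\rangle$, centred at the critical point of $g$, increases strictly
along non-constant orbits and vanishes at the equilibrium. So the orbit is
constant.

(ii) Take the models of Proposition \ref{prop:mod1}. For a regular level $V$, the
compact set $V\cap\overline U$ contains no orbit of the models. By Ascoli's
theorem it contains no $\eta$-orbit when $\eta$ is small. Hence $e(V)$ contains
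no $\eta$-orbit, and $V$ contains no bounded orbit. If $\psi$ is strongly
$C^1$-close to the identity, then $e\circ\psi^{-1}$ would send a closed
characteristic of $\psi(V)$, suitably parametrized, to such an $\eta$-orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:deg}]
By $(NC)$ there is no critical point of index $0$ or $n$. Take
$H_P=\frac12(|p|^2-|q|^2)$ if $\ind P=m$, and $H_P=\pm F$ otherwise. In the
second case use the homeomorphism of Proposition \ref{prop:mod2}, conjugated by a
dilation so that its support is small. This defines $\phi$. The function
$g=f\circ\phi$ is smooth and has the same critical points as $f$. It has property
$(NC)$, with the embedding $\phi^{-1}e_0\phi$. Apply Proposition \ref{prop:cut}
to $g$, with $\overline U$ inside the neighbourhoods given by Proposition
\ref{prop:mod2}. A periodic orbit, or a bounded orbit on a regular level, would
give an orbit with compact closure in $\overline U\setminus\Crit(g)$. There is no
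such orbit.
\end{proof}

\subsection{Applications and examples.}\label{sub:appl}

\subsubsection{The hypotheses $d(S)=1$ and $(\ast)$.}

\begin{example}
Let $M=S^2\times\R^4$, and let $f$ be the height function plus a non-degenerate
quadratic form of index $2$. By \cite[Example 3]{Co}, the maximal compact
invariant set of the gradient flow satisfies $d(S)=1$ and $(\ast)$, and this
remains true after any compactly supported change of $f$. By Example
\ref{ex:nc}, $f$ has property $(NC)$. Theorem \ref{th:deg} thus gives a smooth
function with two critical points that satisfies all of Cornea's hypotheses and
has no periodic orbit.

The indices of $f$ are $2$ and $4$. So, by Theorem \ref{th:morse}(ii), for some
symplectic form the Morse function $f$ itself has no bounded orbit on a regular
level.
\end{example}

\begin{remark}
The second part of the example contradicts Proposition 3.4 of \cite{Co}, in the
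arXiv version. It also contradicts Corollary 3.10(i) there, if the isotopies are
to be small in the strong $C^1$ topology. The step that fails is Lemma 3.5 of
that paper. It would allow one to push a compact set off itself along the flow,
inside a neighbourhood that contains no orbit. This is impossible for the flow of
$\partial_x$ in the plane, a circle, and a thin annulus around it: the leftmost
point would end inside the circle and the rightmost point outside. Theorem 2 and
Corollary 3.10(ii) of \cite{Co} remain true, by Theorem \ref{th:gen} and the
remark following it.
\end{remark}

\subsubsection{Final comments and open questions.}

\

A. Both local models use flat functions. We do not know whether they have real
analytic counterparts.

B. The flows in Theorem \ref{th:deg} have homoclinic orbits, which come from the
segments crossing the notches. When $c(P)$ is not self-dual, a non-constant
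bounded orbit near an isolated critical point $P$ is unavoidable
\cite[Proposition 3.1]{Co}. We do not know whether homology outside degree $m$ is
enough to force one.

C. The coefficients in Theorem \ref{th:class} are $\Z/2$ only because (S1) and
(S2) are quoted over this field. It is natural to ask whether classical type can
be replaced by the existence of a Liouville field near $P$ that is transverse to
the levels away from $P$.

\end{document}
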